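# Low-lying minima of the Thouless-Anderson-Palmer free energy for the Sherrington-Kirkpatrick spin glass: Exact statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The minima of the Thouless-Anderson-Palmer free energy of the Sherrington-Kirkpatrick model are analyzed with a precision of order one in the total free energy. The results are proved for Gaussian bonds, zero field and every temperature below the spin glass temperature, with the Edwards-Anderson parameter held at its equilibrium value. The low-lying minima are marginally stable and are separated by diverging barriers. Their excess free energies converge to those of a Poisson process with density proportional to $e^{\gamma_*E}$, where $\gamma_*$ is the inverse temperature times the Parisi breakpoint. Their overlaps converge to a Ruelle cascade. Thus a sub-extensive multi-valley structure exists, but the range of the excess free energies is unbounded.

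## I. Introduction

The Sherrington-Kirkpatrick (SK) model [1] is the standard mean field model of a spin glass. Its free energy density is given by Parisi's formula [2-4]. The approach of Thouless, Anderson and Palmer (TAP) [5] aims at finer information. It represents the states of a single sample by the minima of an explicit function $F$ of the local magnetizations.

These minima are hard to find numerically [6]. Using modified TAP equations [7], Plefka [8] obtained many of them for systems of up to $N=225$ spins. They approached marginal stability, and their excess free energies seemed to have a range and a distribution independent of $N$. He concluded that the landscape has many valleys on a sub-extensive scale. He asked for an analytical treatment, and left open whether Parisi's overlap distribution describes the minima of one sample.

Replica theory predicts that the free energies of pure states form a Poisson process with exponential density [9], organized in a cascade [10]. It also predicts TAP solutions with extensive excess free energy [11].

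Previous rigorous results on the low temperature TAP landscape of this model have errors $o(N)$. They include the TAP representation of the free energy [12,13], the asymptotic TAP equations for generic models [14], large deviations [15], and the magnetization law and Hessian spectrum of nearly optimal points [16]. The multiple valley theorem of [17] has the same precision. The cascade is known to describe the Gibbs measure of generic models [18] and of the SK model itself [19]. This does not determine the minima of $F$, since an error $o(N)$ erases all differences of order one. At order one, a Poisson law for minima was proved by Subag and Zeitouni [20] for the pure spherical $p$-spin model. Their moment method uses the agreement of annealed and typical counts near the ground state, which is not expected in the SK model.

In this work the order-one statistics of the TAP minima are determined for all $T<1$. Let $\mu$ be the Parisi measure and $\gamma(s)=\beta\mu([0,s])$. The mean number of valleys with excess free energy at most $L$, resolved at overlap $s$, tends to $e^{\gamma(s)L}$ (Theorem 1). The joint law of all low-lying excess free energies and overlaps converges to the Ruelle cascade (Theorem 2).

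Some restriction of the domain of $F$ is necessary, because the unphysical paramagnetic solution has too low a free energy. As in [13], we fix the Edwards-Anderson parameter. The local susceptibility is then a Lagrange multiplier. It equals $\beta(1-q_2)$ only asymptotically, as it does for the majority of the solutions in [8].

Section II gives the basic equations and the method, which is a shift of the bonds that preserves a given minimum and moves the other valleys by prescribed amounts. Section III contains the two theorems. Section IV gives the conclusions.

## II. Basic equations and method

### A. The TAP free energy

Fix $\beta=1/T>1$. The bonds $J_{ij}=J_{ji}$, $i<j$, are independent centered Gaussians of variance $1/N$. We add an independent Gaussian diagonal of variance $2/N$, so that $J$ has density proportional to $e^{-N\operatorname{Tr}J^2/4}$. This diagonal is auxiliary and does not enter $F$. The off-diagonal part of a matrix $B$ is written $B^\circ$. The Gibbs measure on $\{\pm1\}^N$ is $G(\sigma)=Z^{-1}e^{\beta\sigma\cdot J\sigma/2}$.

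We write $\langle a,b\rangle=N^{-1}\sum_i a_ib_i$, $|a|^2=\langle a,a\rangle$ and $q_\nu=N^{-1}\sum_i m_i^\nu$. The TAP free energy is

$$F(m)=-\frac12\sum_{i\ne j}J_{ij}m_im_j+\sum_iV(m_i)-\frac{N\beta}{4}(1-q_2)^2,\tag{1}$$

where $V(a)=T\big[\frac{1+a}2\ln\frac{1+a}2+\frac{1-a}2\ln\frac{1-a}2\big]$. With $q=\max\operatorname{supp}\mu$, we consider $F$ on

$$S_N=\{m\in[-1,1]^N:\ q_2=q\}.$$

The points $m$ and $-m$ are counted as one. Overlap and distance are $R(m,m')=|\langle m,m'\rangle|$ and $d=\sqrt{2(q-R)}$. The excess free energy is $\Delta F(m)=F(m)-\min_{S_N}F$, and $\varepsilon(m)=\Delta F(m)/N$.

We call $m$ an *$r$-minimum* if $F(m')\ge F(m)$ whenever $d(m,m')<r$. A local minimum in the open cube satisfies

$$m_i=\tanh\beta\Big\{\sum_{j\ne i}J_{ij}m_j-\chi_lm_i\Big\}\tag{2}$$

with a multiplier $\chi_l$. Its inverse susceptibility matrix

$$H=D+\chi_l-J^\circ,\qquad D_{ij}=\delta_{ij}\,T/(1-m_i^2),\tag{3}$$

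is positive semidefinite on $m^\perp$. Traces and determinants of $H$ always refer to this subspace, and $\Pi$ is the projection onto it.

The minimum of $F$ over a fixed compact set is concave in $J$, hence almost surely differentiable. Its minimizer is therefore unique up to sign. In particular, distinct $r$-minima are almost surely at distance at least $r$.

### B. The Parisi solution

Lopatto [21, Theorem 1.1] proved that $\mu$ has support $[0,q]$ with $0<q<1$, a smooth density on $[0,q)$ and an atom at $q$. Hence

$$\gamma_*=\gamma(q^-)\in(0,\beta).$$

Integrals against $d\gamma$ are taken over $[0,q)$. Put $\chi_s=\int_s^1\gamma(t)\,dt$. This function is strictly decreasing, and $\chi_q=\beta(1-q)$.

Let $\Phi$ solve

$$\partial_s\Phi+\tfrac12(\Phi''+\gamma\Phi'^2)=0,\qquad\Phi(q,y)=T\ln2\cosh\beta y.\tag{4}$$

The equilibrium free energy density is

$$f_P=-\Phi(0,0)+\tfrac12\int_0^qs\gamma\,ds-\tfrac\beta4(1-q)^2.$$

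Let $dX_s=\gamma\Phi'(s,X_s)\,ds+dB_s$ with $X_0=0$. The law $\rho$ of $M=\tanh\beta X_q$ has a positive density on $(-1,1)$. Optimality of $\mu$ gives $\mathbb E\Phi'(s,X_s)^2=s$ on $[0,q]$ (see [21]). Itô's formula then gives $\mathbb E\Phi''^2=1$ and $\mathbb E\Phi''=\chi_s$, and thus

$$\mathbb EM^2=q,\qquad\beta^2\,\mathbb E(1-M^2)^2=1,\qquad\mathbb EX_qM=2\int_0^q\chi_s\,ds-q\chi_q.\tag{5}$$

Three further known results are used.

(i) *Guerra's bound* [3]. For a continuous function $Y$,

$$\mathbb E\max_{S_N}\Big[\tfrac12\langle m,Jm\rangle+\frac1N\sum_iY(m_i)\Big]\le\Phi_Y(0,0)-\frac12\int_0^qs\gamma\,ds,$$

where $\Phi_Y$ solves (4) with terminal value $\max_{|a|\le1}[ya+Y(a)]$. This is the usual bound for a finite subset of $S_N$ at inverse temperature $b$, with order parameter $\gamma/b$, in the limit $b\to\infty$.

(ii) *The generalized TAP free energy* [13, Theorems 1 and 2]. There is a function $\widehat F\ge F-o(N)$ such that $(\widehat F-F)/N$ is, up to $o(1)$, a deterministic continuous functional of the empirical law of $m$. It satisfies $\min_{S_N}\widehat F/N\to f_P$ in probability.

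Let $B_n(m,\delta)$ be the set of $n$-tuples of configurations with all $\langle\sigma^a,m\rangle$ and all $\langle\sigma^a,\sigma^b\rangle$, $a\ne b$, within $\delta$ of $q$. For small $\delta$ and large $n$, the quantity $-(\beta nN)^{-1}\ln G^{\otimes n}(B_n)$ is arbitrarily close to $\widehat F(m)/N-f_P$. This holds uniformly in $m$, with probability tending to one.

(iii) *The Ghirlanda-Guerra identities* [18]. These read

$$n\,\mathbb E\,\psi\,w(R_{1,n+1})=\mathbb E\psi\;\mathbb Ew(R_{12})+\sum_{l=2}^n\mathbb E\,\psi\,w(R_{1l}),\tag{6}$$

for all bounded $w$ and all bounded functions $\psi$ of the overlaps of $n$ samples. A bounded exchangeable Gram array satisfying (6) is nonnegative and ultrametric. It has the law of the Ruelle cascade determined by the law of $R_{12}$. If that law has an atom of mass $1-a$ at its top, the classes of maximal overlap have Poisson-Dirichlet weights with parameter $a$. In generic mixed $p$-spin models, (6) holds as $N\to\infty$ and the law of $R_{12}$ tends to the Parisi measure.

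### C. Estimates on the extensive scale

Let $U_k$ be the Chebyshev polynomials, with $U_{-1}=0$, $U_0=1$ and $U_{k+1}=\lambda U_k-U_{k-1}$. For a polynomial $p$, let $\partial p(\lambda)$ be the average of $[p(\lambda)-p(\lambda')]/(\lambda-\lambda')$ over $\lambda'$ with the semicircle law. Then $\partial U_k=U_{k-1}$. For $p=\sum p_kU_k$ define odd functions by

$$c_k(s)=(k+1)\int_0^s\chi_t^k\,dt\quad(0\le s\le 1),\qquad c_p=\sum_kp_kc_k.\tag{7}$$

A sequence of matrices $J$ is called *regular* if the following statements hold, also along subsequences, for all sequences $m,m'\in S_N$.

(a) $\limsup\|J\|\le2$ and $\max_i|J_{ii}|\to0$. If diagonal matrices $D$ have a limiting empirical law, the spectral law of $D-J$ tends to the corresponding Pastur law [22].

(b) For every polynomial $f$,

$$\Big(\frac1N\sum_if(m_i)-\int f\,d\rho\Big)^2\le C_f\,\varepsilon(m)+o(1).$$

(c) If the empirical laws of $m$ and $m'$ tend to $\rho$, then for every polynomial $p$,

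$$\big(\langle m,p(J)m'\rangle-c_p(\langle m,m'\rangle)\big)^2\le C_p[\varepsilon(m)+\varepsilon(m')]+o(1).$$

(d) Suppose $\varepsilon(m)\to0$. Put $b^0=m$ and $b^{k+1}=J\phi_k(b^0,\dots,b^k)$, with bounded Lipschitz functions $\phi_k$ acting site by site. Then the squared entries of each $b^k$ are uniformly integrable.

Regularity is unaffected by changes of $J$ of operator norm $o(1)$.

**Lemma 1.** *There are events $\mathcal G_N^0$, with probability tending to one, such that every sequence $J\in\mathcal G_N^0$ is regular.*

*Proof.* We derive (a)-(d) from countably many estimates, each valid with probability tending to one. Monomials, rational parameters and a countable dense set of functions $\phi_k$ suffice. A diagonal argument then gives the events.

*Property (a).* Lipschitz spectral averages concentrate with tails $e^{-cN^2}$. After rounding the entries of $D$ and discarding a small fraction of them, only $e^{O(N)}$ matrices remain. Pastur's theorem thus holds uniformly. The other two statements are standard.

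*Property (b).* Apply (i) to $Y=-V+\theta f$. Since $V''\ge T$,

$$\Phi_Y(q,y)\le\Phi(q,y)+\theta f(\tanh\beta y)+C\theta^2.$$

Since $\gamma\le\beta$, the process $\exp[\beta(\Phi_Y-\Phi)(s,X_s)]$ is a submartingale. Hence $\Phi_Y(0,0)\le\Phi(0,0)+\theta\int f\,d\rho+C\theta^2$. By Gaussian concentration, uniformly on $S_N$,

$$F(m)/N\ge f_P+\theta\Big(\frac1N\sum_if(m_i)-\int f\,d\rho\Big)-C\theta^2-o(1).$$

Together with (ii), the case $\theta=0$ shows that $\min F/N\to f_P$. Optimizing over $\theta$ gives (b).

At a minimizer of $\widehat F$ we have $\varepsilon\to0$ and $\widehat F-F=o(N)$, and the empirical law tends to $\rho$. By continuity, $\widehat F-F=o(N)$ whenever the law of $m$ tends to $\rho$. For such $m$ and all fixed $n,\delta$, it follows that

$$G^{\otimes n}(B_n(m,\delta))\ge e^{-nN[\beta\varepsilon(m)+o(1)]}.\tag{8}$$

Here we used $B_{kn}(m,\delta')\subset B_n(m,\delta)^k$ for $\delta'\le\delta$.

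*Property (c), concentration.* Fix $\sigma,\sigma'$ and weight the law of $J$ by $G(\sigma)G(\sigma')$. This factor is log-concave, because $\ln Z$ is convex in $J$. Under the weighted law, a function that is 1-Lipschitz in the Frobenius norm therefore has variance at most $2/N$ and tails at most $2e^{-Nt^2/4}$ [23].

Modify $p$ outside $[-3,3]$ to make it bounded and Lipschitz. By invariance under signed permutations, the weighted mean of $\langle\sigma,p(J)\sigma'\rangle$ is an odd function $c_{p,N}$ of $\langle\sigma,\sigma'\rangle$. Summing over $\sigma,\sigma'$ and using Markov's inequality, we get, with probability tending to one,

$$G^{\otimes2}\big(|\langle\sigma,p(J)\sigma'\rangle-c_{p,N}(\langle\sigma,\sigma'\rangle)|>t\big)\le e^{-\kappa Nt^2}.\tag{9}$$

The constant $\kappa>0$ depends only on $p$. In the same way $\langle\sigma,p(J)\sigma\rangle$ concentrates at a constant $\bar c_{p,N}$.

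Replacing $\sigma'$ by $\sigma''$ tilts the weighted law by a linear function of norm at most $\beta N|\sigma'-\sigma''|$. By the variance bound along this tilt, the mean changes by $O(|\sigma'-\sigma''|)$. So the $c_{p,N}$ are equicontinuous. Let $\tilde c_k$ and $\bar c_k$ be subsequential limits for $p=U_k$.

*Property (c), identification of the limit.* Add to the Hamiltonian independent $j$-spin terms with coefficients $\eta2^{-j}$, $j\ge3$. The new model is generic. Its Gibbs measure is at most $e^{C\eta N}G$, so the above concentration persists with errors $O(\sqrt\eta)$. Its Parisi measure tends to $\mu$ as $\eta\to0$, by uniqueness of the minimizer [24].

In this model put $C_k^{ab}=\langle\sigma^a,U_k(J)\sigma^b\rangle$ and $R_{ab}=C_0^{ab}$. Integrate by parts in the first factor of $JU_k(J)$. Differentiating the polynomial gives $\partial U_k=U_{k-1}$, and the remaining terms come from the Gibbs weights. Up to $o(1)$,

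$$\mathbb E\,\psi(R_{12})C_{k+1}^{12}=\beta\,\mathbb E\,\psi(R_{12})\big[C_k^{12}+R_{12}C_k^{22}-2R_{13}C_k^{23}\big],$$

$$\mathbb EC_{k+1}^{11}=\beta\,\mathbb E\big[C_k^{11}-R_{12}C_k^{12}\big].$$

Let $N\to\infty$ and then $\eta\to0$. Given $R_{12}=s$, both $R_{13}$ and $R_{23}$ have law $(\delta_s+\mu)/2$ by (6). By ultrametricity, $(R_{13}-s)(\tilde c_k(R_{23})-\tilde c_k(s))$ vanishes unless $R_{13}=R_{23}<s$. For $s\in\operatorname{supp}\mu=[0,q]$ we obtain

$$\tilde c_{k+1}(s)=\chi_0\tilde c_k(s)+\beta s\Big(\bar c_k-\int\tilde c_k\,d\mu\Big)-\beta\int_0^s(s-t)[\tilde c_k(s)-\tilde c_k(t)]\,d\mu(t),$$

$$\bar c_{k+1}=\beta\Big(\bar c_k-\int t\,\tilde c_k\,d\mu\Big).$$

Suppose $\tilde c_k=c_k$ on $[0,q]$ and $\bar c_k=c_k(1)$, which is true for $k=0$. Then $\beta(\bar c_k-\int c_k\,d\mu)=\chi_0^{k+1}$. With $c_k$ inserted, the right side of the first equation has derivative $\chi_sc_k'(s)+\chi_s^{k+1}=c_{k+1}'(s)$ on $[0,1]$. At $s=1$ it reduces to the right side of the second equation. By induction, $c_{p,N}\to c_p$ uniformly on $[-q,q]$.

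*Property (c), passage to magnetizations.* Suppose the difference in (c) exceeds $t$ in absolute value. Take any tuples $(\sigma^a)\in B_n(m,1/n)$ and $(\sigma'^b)\in B_n(m',1/n)$. The Gram matrices of the vectors $\sigma^a-m$ and of the vectors $\sigma'^b-m'$ have bounded norm. For $Q=1$ and $Q=p(J)$, Bessel's inequality gives

$$n^{-2}\sum_{a,b}\big(\langle\sigma^a,Q\sigma'^b\rangle-\langle m,Qm'\rangle\big)^2\le C/n.$$

For large $n$, some cyclic matching of the two tuples therefore contains at least $n/2$ pairs whose deviation in (9) exceeds $t/2$. The Gibbs weight of all such tuples is at most $n2^ne^{-n\kappa Nt^2/8}$. Comparison with (8) gives $\beta[\varepsilon(m)+\varepsilon(m')]\ge\kappa t^2/8-o(1)$. This is (c).

*Property (d).* Let $I$ be a set of at most $\theta N$ sites, and let $J^I$ be $J$ with the rows and columns in $I$ set to zero. Let $\phi_k^I(a)$ be the vector $\phi_k(b^0,\dots,b^k)$ computed with $J^I$ from $b^0=a$. It has bounded entries and is independent of $J-J^I$. For $\|J\|\le3$ it is Lipschitz in $a$.

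For fixed $a,t$ and small $\theta$, the event $|(J-J^I)\phi_k^I(a)|>t$ has conditional probability at most $e^{-cNt^2}$. Also $G\le e^{C\sqrt\theta N}G^I$, where $G^I$ is the Gibbs measure of $J^I$. Consider the $n$-tuples whose mean $a$ realizes this event for some $I$. On $\|J\|\le3$ their expected Gibbs weight is at most

$$\exp N\big[\theta\ln(e/\theta)+Cn\sqrt\theta-ct^2\big].$$

This is exponentially small if $\theta$ is small in terms of $n$ and $t$.

By (8), some tuple in $B_n(m,1/n)$ avoids all these events, and its mean is within $C/\sqrt n$ of $m$. Choosing $n$ large first, we get $|(J-J^I)\phi_j^I(m)|\le2t$ for all $I$ and $j\le k$. By induction, the recursions with $J$ and $J^I$ differ by $O(t)$. The vectors $b^{j+1}$ computed with $J^I$ vanish on $I$. Hence $b^{k+1}$ has norm $O(t)$ on every such $I$, which is (d). ∎

Let $\mathcal G_N$ be the set of matrices within operator norm $N^{-1/2}$ of $\mathcal G_N^0$. Its sequences are also regular. The limits below are therefore uniform over $J\in\mathcal G_N$.

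### D. Local stability

**Lemma 2.** *Let $J$ be regular and let $m$ be local minima with $\varepsilon(m)\to0$. Then $m$ solves (2) for large $N$, and*

$$\chi_l\to\beta(1-q),\qquad x=1-\beta^2(1-2q_2+q_4)\to0,$$

$$\lim_{a\downarrow0}\lim_{N\to\infty}N^{-1}\operatorname{Tr}(H+a)^{-1}=\chi_q.\tag{10}$$

*Proof.* By (b) the law of $m$ tends to $\rho$, so $x\to0$ by (5). A coordinate equal to $\pm1$ could be moved inward, with an interior nonzero coordinate restoring the norm. This lowers $F$, since $V'$ diverges at $\pm1$. So (2) holds, that is, $V'(m)+\chi_lm=J^\circ m$.

The sites with $1/4<|m_i|<1/2$ show that $\chi_l$ is bounded. Hence $|V'(m)|$ is bounded, and $\langle m,V'(m)\rangle\to\mathbb EX_qM$. Since $\langle m,Jm\rangle\to c_1(q)$ by (c), eq. (5) gives $\chi_l\to\chi_q$.

By (a), the inner limit in (10) is an analytic function $g(a)$ of $a>0$. For large $a$, Pastur's equation says that $\omega=\chi_q+a-g$ is positive and

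$$a=\omega+\mathbb E(D+\omega)^{-1}-\chi_q,\qquad D=T/(1-M^2).$$

By (5), $\mathbb ED^{-1}=\chi_q$ and $\mathbb ED^{-2}=1$. The right side thus vanishes at $\omega=0$ and has positive derivative for $\omega>0$. The relation continues to all $a>0$, and $\omega\to0$ as $a\to0$. ∎

Since the minima are marginal, a very small change of the bonds might destroy them. The next lemma excludes this for the changes that we need.

**Lemma 3.** *Fix $r,L,\delta>0$ and a polynomial $p$ with $c_p(q)=0$. Put $v=\Pi p(J)m$. There are $r_0,C>0$ with the following property for large $N$. If $J\in\mathcal G_N$, $m$ is an $r$-minimum with $\Delta F\le L$, and $m+\xi\in S_N$ with $|\xi|\le r_0$, then*

$$\langle v,\xi\rangle^2\le\delta|\xi|^2+\frac CN[F(m+\xi)-F(m)].\tag{11}$$

*Proof.* By (2), the quantity $e(\xi)=[F(m+\xi)-F(m)]/N$ equals

$$e(\xi)=\frac1N\sum_i\big[V(m_i+\xi_i)-V(m_i)-V'(m_i)\xi_i\big]+\frac12\langle\xi,(\chi_l-J^\circ)\xi\rangle.\tag{12}$$

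If the lemma fails, there are sequences with $|\xi|\to0$, $e(\xi)=o(|\xi|^2)$ and $\langle v,\xi\rangle^2>\delta|\xi|^2$.

By (d), along a subsequence the joint empirical laws of the vectors $b^k$ converge with their second moments, for a countable dense family of recursions. Let $L^2$ be the space of square integrable functions of the limiting variables. On it $J$ acts as a bounded symmetric operator, $m$ has law $\rho$, and $H=D+\chi_q-J$. Every element of $L^2$ is the limit of a sequence of vectors, so (b) and (c) hold there without the terms $o(1)$.

Along a further subsequence, $\langle\xi/|\xi|,\cdot\rangle$ converges to $\langle z,\cdot\rangle$ for some $z\in L^2$. We have $\langle z,m\rangle=0$ and $\langle z,v\rangle\ne0$. Call $b\in L^2$ *tame* if it is bounded and vanishes unless $m$ lies in a compact subinterval of $(-1,1)$.

*First, $z$ is a zero mode.* Take a tame $b\perp m$ and represent it by vectors of the same kind. Delete their entries where $|\xi_i|>|\xi|^{1/2}$, which is a vanishing fraction of the sites. Add $\tau|\xi|b$ to $m+\xi$. A correction of size $o(|\xi|)$ on the remaining sites with $|m_i|\le1/2$ restores the constraint $q_2=q$. By Taylor expansion of (12), $e$ changes by

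$$|\xi|^2\big[\tau\langle z,Hb\rangle+O(\tau^2)+o(1)\big].$$

The new value of $e$ is nonnegative for both signs of $\tau$. Hence $\langle z,Hb\rangle=0$.

It follows that $Dz=(J-\chi_q)z+\text{const}\cdot m$. So $Dz\in L^2$ and $\langle z,Hz\rangle=0$. Truncating $z$, we find tame $b_k\perp m$ with $b_k\to z$ and $Db_k\to Dz$. In particular $\langle b_k,Hb_k\rangle\to0$.

*Second, $\mathbb E[z\mid m]=0$.* For tame $b\perp m$, the point $m+\tau b+O(\tau^2)$ on the sphere has $\varepsilon=\frac12\tau^2\langle b,Hb\rangle+O(\tau^3)$. Letting $\tau\to0$ in (b) gives

$$\langle f'(m),b\rangle^2\le C_f\langle b,Hb\rangle.$$

Thus $z$ is orthogonal to all polynomials in $m$. Conditional expectation given $m$ commutes with $D$. We may therefore also assume $\mathbb E[b_k\mid m]=0$.

*Third, $\langle v,z\rangle=0$.* Let $b$ be tame with $\mathbb E[b\mid m]=0$. We move in the direction $b$ without changing the law of $m$, by a rearrangement familiar from optimal transport [25]. Choose a tame, finitely valued $b'$ uniformly within $\eta$ of $b$. Let $m_\tau$ be the image of $m+\tau b'$ under the increasing map that restores the law $\rho$.

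This map moves points by at most $\tau\|b'\|_\infty$. Its mean displacement is the $L^1$ distance between the two distribution functions. Since $\rho$ has a density, that distance is

$$\tau\,\mathbb E\big|\mathbb E[b'\mid m]\big|+o(\tau)\le\tau\eta+o(\tau).$$

The map is the identity near $\pm1$. Hence $m_\tau=m+\tau b''$, where $b''$ is uniformly tame and $|b''-b|^2=O(\eta)+o(1)$.

Apply (c) to $m$ and $m_\tau$, noting that $c_p(\langle m,m_\tau\rangle)=O(\tau^2)$. Letting $\tau\to0$ and then $\eta\to0$ gives

$$\langle v,b\rangle^2\le C_p\langle b,Hb\rangle.$$

With $b=b_k$ this yields $\langle v,z\rangle=0$, a contradiction. ∎

### E. Shift of the bonds

For $t>0$ and a polynomial $p$ with $c_p(q)=0$, put

$$W(s)=\tfrac12\big[t(q^2-s^2)-c_p(s)^2\big].\tag{13}$$

This function is positive just below $q$.

**Lemma 4.** *Fix $W$, $L$ and $r$, with $W>0$ on $[q-r^2/2,q)$. For $J\in\mathcal G_N$ and an $r$-minimum $m$ with $\Delta F\le L$, there is a matrix $\Theta_mJ=J+O(1/N)$ whose free energy $\tilde F$ has the following properties for large $N$.*

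*The point $m$ is an $r$-minimum of $\tilde F$. The difference*

$$\Lambda(m')=[\tilde F(m')-\tilde F(m)]-[F(m')-F(m)]$$

*is bounded by a constant $K=K(t,p)$. It equals $W(R(m,m'))+o(1)$, uniformly over $m'$ of bounded excess. For every measurable $\Xi\ge0$,*

$$\mathbb E\sum_m\Xi(J,m)\ge\big(e^{-\int Wd\gamma}-o(1)\big)\,\mathbb E\Big[\sum_{m:\,\Delta F\le L}\Xi(\Theta_mJ,m);\ \mathcal G_N\Big].\tag{14}$$

*Both sums run over the $r$-minima for $J$, and the $o(1)$ does not depend on $\Xi$.*

*Proof.* Let $\mathcal L_m$ be the affine space of matrices $J$ for which $m$ solves (2) with some $\chi_l$. Its directions are the matrices $B$ for which $m$ is an eigenvector of $B^\circ$. Write $B=A+\ell$, where $m$ is an eigenvector of $A$ and $\ell=am^T+ma^T$ with $a\perp m$. The condition on $B$ becomes

$$a=\Pi\operatorname{diag}(B)\,m/(Nq).$$

For each $A$ this is a contraction in $\ell$. It has a unique solution $\ell(A)$, which is linear in $A$ and satisfies $\|\ell(A)\|_F\le CN^{-1/2}\|A\|_F$.

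With $\hat m=m/\sqrt N$ and $\hat v=v/\sqrt N$, define a map of $\mathcal L_m$ into itself by

$$\Theta_mJ=J+\frac{A+\ell(A)}N,\qquad A=t\,\hat m\hat m^T+\hat v\hat v^T.\tag{15}$$

On $\|J\|\le3$ the matrix $A$ is Lipschitz in $J$, uniformly in $N$. So $\Theta_m$ is injective there for large $N$.

By (d), $\max_iv_i^2/N\to0$. Hence $(A+\ell(A))^\circ$ differs from $A$ by a matrix of norm $o(1)$ that has $m$ as an eigenvector. Therefore

$$\Lambda(m')=\tfrac12\big[(t+o(1))(q^2-R^2)-\langle v,m'\rangle^2\big],\tag{16}$$

$$\tilde H=H+N^{-1}\big[tq-\hat v\hat v^T+o(1)\big]\quad\text{on }m^\perp.\tag{17}$$

By (c), $v=p(J)m+o(1)$, and the statements about $\Lambda$ follow.

For $d(m,m')\le r_0$, eqs. (11) and (16) with small $\delta$ give $\tilde F(m')\ge\tilde F(m)$. For $r_0<d(m,m')<r$, either $F(m')-F(m)>K$ or $\Lambda(m')=W+o(1)>0$. So $m$ remains an $r$-minimum.

The gradient of $F$ on the sphere is an affine surjective function of $J$. Critical points are thus almost surely nondegenerate, and the Kac-Rice formula reads

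$$\mathbb E\sum_{m\text{ critical}}\Xi(J,m)=\int\alpha(m)\,dm\int_{\mathcal L_m}\Xi(J,m)\,|\det H|\,e^{-N\operatorname{Tr}J^2/4}\,dJ.$$

The factor $\alpha(m)$ does not depend on $J$. We restrict the inner integral to the image under $\Theta_m$ of the matrices considered in the lemma, and change variables. Three factors arise.

*The Gaussian density.* Its logarithm changes by

$$-\tfrac12\big[tc_1(q)+\langle v,Jv\rangle\big]+o(1).$$

*The Jacobian of $\Theta_m$.* The derivative of $J\mapsto\hat v\hat v^T$ has bounded norm and rank at most $N$. The logarithm of the Jacobian is therefore $N^{-1}$ times its trace, up to $o(1)$. The map $\ell$ affects this trace by $O(\sqrt N)$ only.

For an orthonormal basis $\{E\}$ of the symmetric matrices on $m^\perp$,

$$\sum_EEQE=\tfrac12\big[\operatorname{Tr}(\Pi Q)\,\Pi+\Pi Q^T\Pi\big].$$

The trace in question is $2\sum_E\hat v^TE\,(D_Ep(J))\,\hat m$, where $D_E$ is the derivative in the direction $E$. Applying the identity to each term of $D_Ep(J)$, we find that the logarithm of the Jacobian is $\langle v,\partial p(J)m\rangle+o(1)$.

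*The Hessian determinant.* Letting $\xi\to0$ in (11) gives $\hat v\hat v^T\le\delta+CH$ on $m^\perp$. Put $H_1=H+(tq-\delta)/N$. For large $N$,

$$\tilde H\ge H_1-\hat v\hat v^T/N,\qquad\hat v\hat v^T/N\le\frac{\delta}{tq-\delta}\,H_1.$$

The subtracted matrix has rank one, so $\det\tilde H\ge(1-O(\delta))\det H_1$. For every fixed $a>0$ and large $N$,

$$\ln\frac{\det H_1}{\det H}\ge\frac{tq-\delta}{N}\operatorname{Tr}(H+a)^{-1}.$$

Since $a$ and $\delta$ are arbitrary, (10) gives $\ln(\det\tilde H/\det H)\ge tq\chi_q-o(1)$.

By (c), the logarithm of the product of the three factors is at least

$$-t\big[\tfrac12c_1(q)-q\chi_q\big]-\tfrac12c_P(q)-o(1),\qquad P=\lambda p^2-2p\,\partial p.\tag{18}$$

The first bracket equals $\int_0^qs\gamma\,ds=\frac12\int(q^2-s^2)\,d\gamma$. For the second term we use

$$\lambda U_jU_k-U_jU_{k-1}-U_{j-1}U_k=U_{j+k+1}$$

and, for $s<q$,

$$c_{j+k+1}(s)=\chi_s^{j+1}c_k(s)+\chi_s^{k+1}c_j(s)+\gamma(s)c_j(s)c_k(s)-\int_0^sc_jc_k\,d\gamma.$$

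The last identity follows from (7) by differentiation. Multiply it by $p_jp_k$, sum, and let $s\uparrow q$. The first three terms vanish because $c_p(q)=0$. Hence $c_P(q)=-\int c_p^2\,d\gamma$, and (18) equals $-\int W\,d\gamma-o(1)$. ∎

The functions (13) approximate an arbitrary shift.

**Lemma 5.** *Let $w$ be smooth on $[0,q]$ and vanish near $q$. There are uniformly bounded functions $W_j$ of the form (13) with $W_j>w$ on $[0,q)$ and $W_j\to w$ pointwise on $(0,q]$.*

*Proof.* Choose $t$ so large that $h=t(q^2-s^2)-2w$ is positive on $[0,q)$. Take smooth cutoffs $0\le\zeta_j\le1-1/j$, compactly supported in $(0,q)$, that tend to one on $(0,q)$.

By (7), $c_p'$ ranges over all polynomials in the strictly monotone function $\chi_s$. By the Weierstrass theorem, $\zeta_j\sqrt h$ can be approximated in $C^1$ by functions $c_p$. Subtracting a small multiple of $c_0(s)=s$ ensures $c_p(q)=0$. Near $q$ we have $c_p^2=O((q-s)^2)$, whereas $h$ vanishes linearly. A sufficiently close approximation therefore satisfies $c_p^2<h$ on $[0,q)$. ∎

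## III. Results

### A. Number of valleys

Let $u$ be a bounded, piecewise continuous function on $[0,q]$ that vanishes near $q$. It may have either sign. Let $\mathcal N(u)$ be the number of points $m\in S_N$ such that

$$F(m')-F(m)\ge u(R(m,m'))\qquad\text{for all }m'\in S_N.$$

**Theorem 1.** *For every $T<1$ and every such $u$,*

$$\lim_{N\to\infty}\mathbb E[\mathcal N(u);\mathcal G_N]=\exp\Big(-\int u\,d\gamma\Big).\tag{19}$$

*The events $\mathcal G_N$ do not depend on $u$, and their probability tends to one.*

*Proof.* Let $w$ be a second function of the same kind. Choose $r$ so that $u$ and $w$ vanish on $[q-r^2/2,q]$. Since $d\gamma$ has no atoms, $w$ has smooth majorants with nearly the same integral. Lemma 5 then gives a function $W$ with $\int W\,d\gamma$ arbitrarily close to $\int w\,d\gamma$, and with $W-w$ bounded below by a positive constant on each compact subset of $[0,q)$.

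A point $m$ counted by $\mathcal N(u)$ is an $r$-minimum with $\Delta F\le\|u\|_\infty$. For $\Theta_mJ$ it is counted by $\mathcal N(u+w)$. Indeed, it remains an $r$-minimum, and for $d(m,m')\ge r$ either $F(m')-F(m)\ge K+\|u+w\|_\infty$ or $\Lambda(m')\ge w(R)$.

Almost surely $\mathcal N(0)=1$. Apply (14) with the pair $(0,u)$ in place of $(u,w)$. Since $\Theta_m$ maps $\mathcal G_N^0$ into $\mathcal G_N$,

$$\liminf\mathbb E[\mathcal N(u);\mathcal G_N]\ge e^{-\int u\,d\gamma}.$$

Applying (14) with the pair $(u,-u)$ gives

$$1\ge e^{\int u\,d\gamma}\limsup\mathbb E[\mathcal N(u);\mathcal G_N].\qquad∎$$

For $u=-L\,\mathbf 1_{[0,s]}$ with $s=q-r^2/2$, eq. (19) becomes

$$\mathbb E\big[\#\{r\text{-minima with }\Delta F\le L\};\mathcal G_N\big]\to e^{\gamma(s)L}.\tag{20}$$

Thus the whole Parisi function appears in the unweighted count of the valleys. By Lemma 2, all these minima solve (2) with $\chi_l\to\beta(1-q)$, and they are marginally stable, $x\to0$.

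### B. Properties of the state of lowest free energy

Let $m^0$ be the global minimum. For $u\ge0$, only $m^0$ can contribute to $\mathcal N(u)$, and (19) is a probability. For a closed interval $I\subset[0,q)$ put

$$g(I)=\min\{\Delta F(m):\ R(m^0,m)\in I\}.$$

For disjoint intervals $I_j$ and $L_j\ge0$, the choice $u=\sum_jL_j\mathbf 1_{I_j}$ gives

$$\mathbb P\big(g(I_j)\ge L_j\text{ for all }j\big)\to\prod_je^{-\beta\mu(I_j)L_j}.\tag{21}$$

The gaps to the different overlap sectors are therefore asymptotically independent and exponential. Each is of order one if its interval has positive length.

If $I$ is a single point, $g(I)$ diverges in probability. So every path in $S_N$ that leads a fixed distance away from $m^0$ crosses a diverging barrier. The same holds for all the minima counted in (20), since raising $u$ at one point does not change (19).

### C. Metastable states

We now let the resolution $r$ tend to zero.

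**Theorem 2.** *Let $T<1$ and let $r_N\to0$ sufficiently slowly. List the $r_N$-minima $m^0,m^1,\dots$ by increasing free energy. Then, in finite-dimensional distributions,*

$$\big(\Delta F(m^\alpha)\big)_{\alpha\ge0}\to(E_\alpha-E_0)_{\alpha\ge0},$$

*where $E_0<E_1<\dots$ is a Poisson process with intensity $\gamma_*e^{\gamma_*E}dE$. Jointly, the overlaps $R(m^\alpha,m^{\alpha'})$ converge to those of the Ruelle cascade with overlap law $\mu$, whose states have weights proportional to $e^{-\beta E_\alpha}$.*

*Proof.* By a diagonal argument, choose $r_N$ so that countably many instances of (14), and of the consequences of (19) below, hold with $r=r_N$.

*Isolation.* Fix $L,K$ and $\bar r>3r$. Among the $r$-minima with $\Delta F\le L$, consider those for which

$$F(m')\ge F(m)+6K\qquad\text{whenever }r/100\le d(m,m')\le\bar r.$$

Both families are counted by Theorem 1. The limiting mean number of minima that fail this condition is at most

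$$e^{\gamma_*L}\Big(1-e^{-(L+6K)[\gamma_*-\gamma(q-\bar r^2/2)]}\Big).\tag{22}$$

This tends to zero with $\bar r$, uniformly in $r$. It also shows that any slower sequence $r_N\to0$ selects the same minima of bounded excess, with probability tending to one.

By (20), the excess free energies and overlaps converge along subsequences to a family $(e_\alpha,R_{\alpha\alpha'})$ with $\mathbb E\#\{\alpha:e_\alpha\le L\}\le e^{\gamma_*L}$. By (22) with large $K$, we have $R_{\alpha\alpha'}<q$ for $\alpha\ne\alpha'$. Raising $u$ near $s=0$ shows in the same way that $R_{\alpha\alpha'}>0$, because $\gamma(0)=0$. Since $\gamma_*<\beta$, the weights $\pi_\alpha\propto e^{-\beta e_\alpha}$ can be normalized.

*Effect of the shift.* Let $K$ be the constant of Lemma 4. Call an $r$-minimum $m$ *isolated* if $F\ge F(m)+3K$ on the shell $r/10\le d\le2r$. Call it *strongly isolated* if $F\ge F(m)+6K$ on the shell $r/100\le d\le3r$.

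The oscillation of $\tilde F-F$ is at most $2K$. Minimizing over the corresponding balls gives two facts:

- Each strongly isolated minimum of $F$ has an isolated minimum of $\tilde F$ within distance $r/100$.
- Each isolated minimum of $\tilde F$ has an $r$-minimum of $F$ within distance $r/10$.

By (22), all $r_N$-minima of bounded excess are strongly isolated with probability tending to one. They therefore correspond one to one to the low-lying isolated minima of $\tilde F$. Up to $o(1)$, the overlaps are unchanged, and the free energy of $m'$ relative to $m$ is shifted by $W(R(m,m'))$.

*The identities (6).* Let $\psi\ge0$ be a continuous function of the overlaps of $n$ states. Sample the isolated minima with weights $e^{-\beta F}$, multiplied by a continuous cutoff in the excess over the lowest of them. Let $\Xi(J,m)$ be the contribution to the average of $\psi$ from samples whose first state is $m$.

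Insert this $\Xi$ in (14). Let $N\to\infty$, remove the cutoff, and let $L\to\infty$. Fatou's lemma gives

$$\mathbb E\psi\ge e^{-\int Wd\gamma}\;\mathbb E\,\frac{\psi\,\exp\big[-\beta\sum_{l=2}^nW(R_{1l})\big]}{\big(\sum_\alpha\pi_\alpha e^{-\beta W(R_{\alpha_1\alpha})}\big)^n}.\tag{23}$$

Here $\mathbb E$ includes independent samples $\alpha_1,\alpha_2,\dots$ from $\pi$, and $R_{1l}=R_{\alpha_1\alpha_l}$.

All overlaps are positive. By Lemma 5 and dominated convergence, we may replace $W$ by $\theta w$, where $\theta$ is rational and $w$ belongs to a countable dense set of smooth functions vanishing near $q$. At $\theta=0$, (23) is an equality. The derivative of its right side must therefore vanish there:

$$n\,\mathbb E\,\psi\,w(R_{1,n+1})=\mathbb E\psi\int w\,d\mu+\sum_{l=2}^n\mathbb E\,\psi\,w(R_{1l}).$$

This identity also holds for constant $w$, so it extends to all bounded measurable $w$ on $[0,q]$. For $n=1$ it says that $R_{12}$ has law $\mu$. For general $n$ it is (6).

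The squared overlaps form a Gram array, so (iii) applies. The sampled array is that of the Ruelle cascade with overlap law $\mu$. Its classes of maximal overlap are the single states $\alpha$. Hence $(\pi_\alpha)$ is Poisson-Dirichlet with parameter $\gamma_*/\beta$, which is the stated law of $e_\alpha=T\ln(\pi_0/\pi_\alpha)$. All subsequential limits coincide. ∎

In particular, the first excited minimum has an exponentially distributed excess free energy with mean $1/\gamma_*$. The number of minima with $\Delta F\le L$ is asymptotically geometric with mean $e^{\gamma_*L}$.

## IV. Conclusions

For every $T<1$ and every fixed $k$, the $k$ lowest TAP valleys have excess free energies of order one and are separated by diverging barriers. This proves the sub-extensive multi-valley structure and the marginality suggested in [8], for the landscape at fixed Edwards-Anderson parameter, and it gives the complete limit law.

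The stronger suggestion that the excess free energies have a bounded range and a normalized limit distribution fails for this landscape. Their density grows like $e^{\gamma_*\Delta F}$. The question about single samples is also answered. In the limit process, the Boltzmann weighted overlap distribution is the random one of the Ruelle cascade, and Parisi's distribution is its average.

Minima at vanishing distance from each other have been counted as one valley. We have not shown that the minima coincide at finite $N$ with the fixpoints of the modified equations [7]; the two values of $\chi_l$ agree as $N\to\infty$. Nonzero fields, binary bonds and the growth rate of the barriers are not treated here.
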